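\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorem*}{Theorem}

\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\cube}{\{\pm1\}^n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\egh}{\mathsf{EGH}}

\title{Sharp anti-concentration for inner products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine asymptotically how concentrated the inner product of two independent random vectors can be. Let $X,Y$ be independent and uniform in sets $A,B\subseteq\cube$ with $|A||B|\ge 2^{(1+h(p))n}$, where $h$ is the binary entropy and $p\le\frac12$. We show that
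$$\max_k\Pr[\ip XY=k]\le(1+o(1))\sqrt{\frac{2}{\pi np(1-p)}}$$
whenever $np\to\infty$, and that the constant is optimal. The same bound holds with arbitrary nonzero weights on the coordinates. This removes a logarithmic factor that Rao and Yehudayoff believed to be unnecessary, and we remove it from their Hal\'asz-type bounds as well. We also show that $\ip XY$ is locally close to a mixture of Gaussians of variance $4np(1-p)$, which gives the optimal smoothness bound. As an application, the exact gap-hamming problem with a constant even gap requires $n-O(\log^2 n)$ bits of communication.
\end{abstract}

\maketitle

\section{Introduction}

An anti-concentration inequality limits the probability that a random quantity puts on a single value. The model result is Erd\H os's solution~\cite{Erd} of the Littlewood--Offord problem~\cite{LO}: if $x\in\R^n$ has no zero coordinates and $Y$ is uniform in $\cube$, then $\ip xY$ takes each value with probability at most $(1+o(1))\sqrt{2/(\pi n)}$. Stronger bounds hold when the coordinates of $x$ satisfy few additive relations~\cite{SS,Hal}.

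We study what remains true when the coordinates are dependent. Let $X$ and $Y$ be independent and uniform in sets $A,B\subseteq\cube$. Ahlswede, El Gamal and Pang~\cite{AEP} showed that $\ip XY$ can be constant only if $|A||B|\le2^n$. Chakrabarti and Regev~\cite{CR} showed that if both sets have size $2^{(1-c)n}$, for a small constant $c$, then $\ip XY$ leaves $[-c\sqrt n,c\sqrt n]$ with constant probability. Other proofs appear in~\cite{Vid,She}. The strongest point-wise bound that we know of is the following.

\begin{theorem*}[Rao and Yehudayoff~\cite{RY}]
Given $\beta,\delta>0$ there is a constant $C$ such that, whenever $|B|=2^{\beta n}$, at most $2^{(1-\beta+\delta)n}$ vectors $x\in\cube$ have $\max_k\Pr[\ip xY=k]>C/\sqrt n$.
\end{theorem*}

Their proof gives a constant that grows exponentially in $1/\delta$. We find the optimal constant, and we allow $\delta$ to tend to zero with $n$.

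Let $h$ be the binary entropy function, and let $0<p\le\frac12$. Call the pair $A,B$ \emph{$p$-large} if
$$|A||B|\ge2^{(1+h(p))n},\qquad\text{and set}\qquad m=np(1-p).$$
If $|A||B|=2^{n+t}$ with $t>0$, we may take $m=\Theta(t/\log(2n/t))$. Throughout, $o(1)$ refers to $m\to\infty$ and is uniform in everything else. Write $P_x(k)=\Pr_Y[\ip xY=k]$.

\begin{theorem}\label{thm:main}
Every $p$-large pair satisfies
$$\E_X\max_kP_X(k)\le\Psi(m):=\frac2\pi\int_0^{\pi/2}e^{-\frac m2\sin^2u}\,du=\Big(1+O\big(\tfrac1m\big)\Big)\sqrt{\frac2{\pi m}}.$$
Conversely, if $nh(p)\le n-2$, then some $p$-large pair satisfies
$$\max_k\Pr[\ip XY=k]\ge(1-o(1))\sqrt{\frac2{\pi m}}.$$
\end{theorem}

So, for every $0<t\le n$, the largest point probability subject to $|A||B|\ge2^{n+t}$ has order
$$\min\Big\{1,\sqrt{\log(2n/t)/t}\Big\}.$$
The extremal pair is typically a pair of Hamming spheres. This example appears in~\cite{RY}, where it is credited to a referee. The condition $nh(p)\le n-2$ leaves room for fixing the parities of $X$ and $Y$, which doubles the point probabilities.

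To compare with~\cite{RY}, fix $B$ of size at least $2^{\beta n}$, let $h(p)=\delta$, and let $A$ be the set of $x$ with $\max_kP_x(k)>\Psi(m)$. The pair $A,B$ cannot be $p$-large, so $|A|<2^{(1-\beta+\delta)n}$. Their theorem therefore holds with $C=(1+o(1))\sqrt{2/(\pi p(1-p))}$. We show that this is optimal for all $0<\delta<\beta<1$.

Rao and Yehudayoff also proved that $|P_x(k+4)-P_x(k)|=O_{\beta,\delta}(1/n)$ for most $x$. Our second theorem explains this smoothness: the inner product has an approximate Gaussian summand. Let $\varphi$ be the density of the centered Gaussian of variance $4m$, and let $\Delta f(k)=f(k+4)-f(k)$.

\begin{theorem}\label{thm:smooth}
For every $p$-large pair with $m\ge2$ there is a real random variable $Z$, jointly distributed with $X$ and $Y$, such that
$$\widetilde P_x(k)=4\E\big[\mathbf 1\{\ip xY\equiv k\bmod4\}\,\varphi(k-Z)\,\big|\,X=x\big]$$
satisfies, for every integer $\ell\ge0$,
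$$\E_X\max_{k\in\Z}\big|\Delta^\ell(P_X-\widetilde P_X)(k)\big|\le C_\ell\,(\ln m)^{\ell+3}\,m^{-(\ell+2)/2}.$$
Consequently:
\begin{enumerate}
\item $\E_X\max_k|P_X(k+4)-P_X(k)|\le(1+o(1))\sqrt{\frac{8}{\pi e}}\cdot\frac1m$.
\item $\Pr[\ip XY\in I]\le\int_{-|I|/2}^{|I|/2}\varphi+o(1)$ for every interval $I$.
\end{enumerate}
Both bounds are asymptotically attained when $nh(p)\le n-2$.
\end{theorem}

The second item is the sharp form of the inequality of Chakrabarti and Regev.

Next we allow general directions. Following~\cite{RY}, a \emph{two-cube} is a set $\prod_j\{u_j,u_j'\}\subset\R^n$ whose differences $d_j=u_j-u'_j$ are nonzero. Let $r_\ell$ be the number of $(\sigma,j)\in\{\pm1\}^{2\ell}\times[n]^{2\ell}$ with $\sum_i\sigma_id_{j_i}=0$.

\begin{theorem}\label{thm:cubes}
Let $A$ be a subset of a two-cube and let $B\subseteq\cube$. Assume that the pair is $p$-large and that $m\ge2$. Let $Q=\E_X\max_{k\in\R}P_X(k)$.
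\begin{enumerate}
\item $Q\le\big(1+O(\frac{\ln^2m}{\sqrt m})\big)\sqrt{\frac2{\pi m}}$.
\item If the differences are distinct, then $Q=O(m^{-3/2})$.
\item For every integer $\ell\ge1$, we have $Q\le C_\ell\,r_\ell\,m^{-2\ell-1/2}$.
\end{enumerate}
\end{theorem}

By the first item, equal weights are asymptotically the worst case, as in Erd\H os's theorem. Suppose that $|B|=2^{\beta n}$ and that we discard $2^{(1-\beta+\delta)n}$ directions. We get point probabilities $O_\delta(n^{-1/2})$ in general, $O_\delta(n^{-3/2})$ for distinct differences, and $O_\delta(n^{-5/2})$ for weak Sidon sets, where $r_2=O(n^2)$. These orders are optimal even for uniform $Y$. The three bounds were proved in~\cite{RY} with an extra factor of $\sqrt{\ln n}$, whose removal was left open. We do not determine the leading constants in the last two items.

For subspaces, no direction needs to be discarded.

\begin{theorem}\label{thm:sub}
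Let $B\subseteq\cube$ correspond to a subspace of $\mathbb F_2^n$ of dimension $(n+t)/2$, and let $x\in\R^n$ have no zero coordinates. Then, as $t\to\infty$,
$$\max_k\Pr[\ip xY=k]\le(1+o(1))\sqrt{\frac{8}{\pi t}}.$$
This is asymptotically attained when $t\le n-2$.
\end{theorem}

For $t=\Omega(n)$, Linial and Samorodnitsky~\cite{LS} proved the bound $O(1/\sqrt n)$ when $x=(1,\dots,1)$, answering a question of Ben-Or. For general $x$, the bound in~\cite{RY} is $O(\sqrt{\ln(n)/n})$.

\subsection*{An application to Communication Complexity}
In the exact gap-hamming problem $\egh_{n,k}$, two players hold $x,y\in\cube$ with $\ip xy=\pm k$ and must find the sign. Let $U_{n,k}$ be the uniform distribution on such pairs. The usual gap-hamming problem needs linear communication~\cite{CR}; see~\cite{SY} for a recent proof. For the exact problem with $n$ and $k$ even, a lower bound of $(1-o(1))n$ for $k=o(\sqrt n)$ was proved in~\cite{RY}. Since our estimates hold for small $m$, we can control the second-order term.

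\begin{theorem}\label{thm:egh}
Let $n,k$ be even with $2\le k\le\sqrt n/2$. A protocol that solves $\egh_{n,k}$ with probability $2/3$ over $U_{n,k}$ must communicate $n-O(k^2\log^2(n/k^2))$ bits.
\end{theorem}

By Chebyshev's inequality, it suffices for one player to send all but $\lfloor k^2/10\rfloor$ of her coordinates. So the second-order term is optimal up to the logarithmic factors.

\subsection*{Techniques}
We keep three ideas from~\cite{RY}: bounding Fourier coefficients, revealing $Y$ forwards and $X$ backwards, and working with moments of order slightly above one. We replace the encoding arguments there by a norm inequality for a $2\times2$ matrix that is exact to second order in the angle. It is then extended to $n$ coordinates, in the spirit of Bonami and Beckner~\cite{Bon,Bec}. Expressing such norms through relative entropy goes back to Ahlswede and G\'acs~\cite{AG}. Theorem~\ref{thm:smooth} uses Lindeberg's replacement method~\cite{Lin}, and the last two items of Theorem~\ref{thm:cubes} adapt an argument of Hal\'asz~\cite{Hal}.

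\section{Harmonic Analysis}

If $S$ is an integer-valued random variable and $\theta$ is uniform in $[0,2\pi]$, then Fourier inversion gives
\begin{equation}\label{eq:star}
\max_k\Pr[S=k]\le\E_\theta\big|\E_Se^{i\theta S}\big|.
\end{equation}
The upper bound in Theorem~\ref{thm:main} follows from~\eqref{eq:star} and the next theorem, since $\E_\theta\exp(-\frac m2\sin^22\theta)=\Psi(m)$. The asymptotic formula for $\Psi$ comes from Laplace's method.

\begin{theorem}\label{thm:tech}
For every $p$-large pair, every $\theta\in\R$, and every complex function $\chi$ with $|\chi|\le1$,
$$\E_X\Big|\E_Y\chi(Y)e^{i\theta\ip XY}\Big|\le\exp\big(-\tfrac m2\sin^22\theta\big).$$
\end{theorem}

Letting $\theta\to0$ gives $\operatorname{Var}\ip XY\ge4np(1-p)$, a quantitative form of the theorem of~\cite{AEP}.

The function $\chi$ lets us restrict to a residue class. Indeed, $i^{\ip xy}=i^n\prod_jx_j\prod_jy_j$, and
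\begin{equation}\label{eq:mod}
\mathbf 1\{\ip xy\equiv b\bmod4\}=\frac14\sum_{l=0}^3i^{l(\ip xy-b)}.
\end{equation}
So this indicator is an average of four products $\psi(x)\chi(y)$ with $|\psi|=|\chi|=1$.

\section{The main technical Theorem}

For a distribution $a=(a_+,a_-)$ on $\{\pm1\}$, let $v(a)=4a_+a_-$ be its variance. The variance determines the entropies of $a$. For $0<\lambda<1$ define $R_\lambda:[0,1]\to\R$ by
$$R_\lambda(v(a))=\lambda^{-1}\ln\big(a_+^{1-\lambda}+a_-^{1-\lambda}\big),$$
and let $R_0=\lim_{\lambda\to0}R_\lambda$ be the Shannon entropy in nats. Put $v_0=4p(1-p)$, so that $R_0(v_0)=h(p)\ln2$. The following claim is proved in Appendix~\ref{app}.

\begin{claim}\label{clm:ent}
For $0\le\lambda<1$, the function $R_\lambda$ is nondecreasing and concave, and
$$R_\lambda(u)+R_\lambda(v)\le\ln2+R_\lambda(uv)\qquad(u,v\in[0,1]).$$
Moreover, $R_0'(v_0)\ge\max\{\frac12,\frac14\ln\frac1p\}$.
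\end{claim}

\subsection{A Single Coordinate}
Fix $0<\eps<\frac12$, and put
$$q=\frac1{1-\eps},\qquad\rho=\frac{1-\eps}{1-2\eps}.$$
For distributions $a,b$ on $\{\pm1\}$ and an angle $\theta$, write $s=\sin^22\theta$ and define
$$\kappa(a,b,\theta)=\inf_{\tilde a,\tilde b}\Big\{\frac s8v(\tilde a)v(\tilde b)+\eps\,\KL(\tilde a\|a)+\eps\,\KL(\tilde b\|b)\Big\},$$
where $\KL$ is relative entropy in nats.

\begin{lemma}\label{lem:two}
For $g:\{\pm1\}\to\mathbb C$, let $T(x)=\sum_yb_yg(y)e^{i\theta xy}$. Then
$$\|T\|_{L^{1/\eps}(a)}\le e^{-\kappa(a,b,\theta)}\|g\|_{L^q(b)}.$$
\end{lemma}

\begin{proof}
By duality, it suffices to bound $|\sum_xa_xf(x)T(x)|$ for $f\in L^q(a)$. Normalize so that $\tilde a=a|f|$ and $\tilde b=b|g|$ are distributions, and let $\chi$ be the phase of $g$. By Cauchy--Schwarz,
\begin{align*}
\Big|\sum_xa_xf(x)T(x)\Big|^2&\le\sum_x\tilde a_x\Big|\sum_y\tilde b_y\chi(y)e^{i\theta xy}\Big|^2\\
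&\le\tilde b_+^2+\tilde b_-^2+2\tilde b_+\tilde b_-\big|\tilde a_+e^{2i\theta}+\tilde a_-e^{-2i\theta}\big|\\
&=1-\tfrac12v(\tilde b)\Big(1-\sqrt{1-v(\tilde a)s}\Big)\le\exp\big(-\tfrac s4v(\tilde a)v(\tilde b)\big).
\end{align*}
By Jensen's inequality, $\|f\|_q^q=\sum_x\tilde a_x(\tilde a_x/a_x)^{q-1}\ge e^{(q-1)\KL(\tilde a\|a)}$. That is, $\|f\|_q\ge e^{\eps\KL(\tilde a\|a)}$, and likewise for $g$. So $|\sum_xa_xf(x)T(x)|\le e^{-\kappa}\|f\|_q\|g\|_q$.
\end{proof}

\subsection{Many Coordinates}
For now, let $X,Y$ be any independent random vectors in $\cube$. Let $a_j$ be the law of $X_j$ given $X_{>j}$, and let $b_j$ be the law of $Y_j$ given $Y_{<j}$. Given angles $\theta_1,\dots,\theta_n$, let $\kappa_j=\kappa(a_j,b_j,\theta_j)$. This is a function of $(X_{>j},Y_{<j})$.

\begin{lemma}\label{lem:tensor}
For every $f\ge0$ and every complex $g$ on $\cube$,
$$\E_X\Big[f(X)\Big|\E_Yg(Y)e^{i\sum_j\theta_jX_jY_j}\Big|^q\Big]\le\E_Y\Big[|g(Y)|^q\Big(\E_Xf(X)^\rho e^{-q\rho\sum_j\kappa_j}\Big)^{1/\rho}\Big].$$
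\end{lemma}

\begin{proof}
For $0\le j\le n$, define two functions of $(X_{>j},Y_{\le j})$:
\begin{align*}
T_j&=\E\big[g(Y)e^{i\sum_{l>j}\theta_lX_lY_l}\,\big|\,X_{>j},Y_{\le j}\big],\\
F_j&=\E\big[f(X)^\rho e^{-q\rho\sum_{l\le j}\kappa_l}\,\big|\,X_{>j},Y_{\le j}\big]^{1/\rho}.
\end{align*}
The two sides of the lemma are $\E F_0|T_0|^q$ and $\E F_n|T_n|^q$. Condition on $X_{>j}$ and $Y_{<j}$. Then $F_{j-1}$ and $T_{j-1}$ are functions of $X_j$, and $T_j$ is a function of $Y_j$. Moreover,
$$T_{j-1}=\E_{Y_j}\big[T_je^{i\theta_jX_jY_j}\big],\qquad F_j=e^{-q\kappa_j}\|F_{j-1}\|_{L^\rho(a_j)}.$$
Since $1/\rho+q\eps=1$, H\"older's inequality and Lemma~\ref{lem:two} give
$$\E_{X_j}F_{j-1}|T_{j-1}|^q\le\|F_{j-1}\|_{L^\rho(a_j)}\|T_{j-1}\|^q_{L^{1/\eps}(a_j)}\le\E_{Y_j}F_j|T_j|^q.$$
So $\E F_j|T_j|^q$ is nondecreasing in $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
We may assume that $s=\sin^22\theta>0$. Choose $\eps=s/(8R_0'(v_0))$, which is at most $\frac14$. Let $\kappa$ be the value of $\kappa(a,b,\theta)$ when $a$ and $b$ are uniform. In this case $\KL(\tilde a\|a)=\ln2-R_0(v(\tilde a))$, so Claim~\ref{clm:ent} gives
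$$\kappa\ge\min_{u\in[0,1]}\Big\{\frac s8u+\eps(\ln2-R_0(u))\Big\}=\frac s8v_0+\eps(\ln2-R_0(v_0)).$$
The equality holds because the function is convex and its derivative vanishes at $v_0$.

Let $\mu_A,\mu_B$ be the densities of $A,B$ in the cube. Apply Lemma~\ref{lem:tensor} to two uniform vectors of the whole cube, with $f=\mathbf 1_A/\mu_A$ and $g=\chi\mathbf 1_B/\mu_B$. As $1-q=1/\rho-1=-q\eps$, we get, for $X\in A$ and $Y\in B$,
$$\Big(\E_X\Big|\E_Y\chi(Y)e^{i\theta\ip XY}\Big|^q\Big)^{1/q}\le(\mu_A\mu_B)^{-\eps}e^{-n\kappa}.$$
By assumption, $\mu_A\mu_B\ge e^{-n(\ln2-R_0(v_0))}$. So the right side is at most $e^{-nsv_0/8}=e^{-ms/2}$.
\end{proof}

\subsection{The Extremal Pairs}\label{sec:ex}
Assume that $m\to\infty$ and $nh(p)\le n-2$. We construct $p$-large pairs for which $P_x$ does not depend on $x\in A$, is supported on one residue class modulo $4$, and satisfies
\begin{equation}\label{eq:llt}
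P_x(k)=(4+o(1))\,\varphi(k-k_0)
\end{equation}
for some $k_0$ and all $k=k_0+O(\sqrt m)$ in that class. Since $4\varphi(0)=\sqrt{2/(\pi m)}$, this completes the proof of Theorem~\ref{thm:main}. By passing to subsequences, it is enough to treat two cases.

If $p\to\frac12$, take $A=B=\{x:\prod_jx_j=1\}$. Then $|A||B|=2^{2n-2}$, and the vector $(x_jY_j)_j$ is uniform in $B$. As $n=(4+o(1))m$, the de Moivre--Laplace theorem gives~\eqref{eq:llt}.

If $p\le\frac12-\gamma$ for a fixed $\gamma>0$, put $a=\lceil pn+\sqrt{pn}\rceil$ and $b=\lfloor n/2\rfloor$. Let $A$ and $B$ consist of the vectors with exactly $a$ and exactly $b$ negative entries. Then $|A||B|\ge2^{n+nh(a/n)}/(n+1)^2$. For large $m$,
$$nh(a/n)-nh(p)\ge c_\gamma\sqrt{pn}\log\tfrac1p\ge2\log(n+1),$$
because $\log n=\log(pn)+\log\frac1p$. So the pair is $p$-large. If $x$ and $Y$ have $l$ common negative entries, then $\ip xY=n-2a-2b+4l$. For $l=a/2+O(\sqrt m)$, the de Moivre--Laplace theorem shows that this has probability
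$$\binom al\binom{n-a}{b-l}\Big/\binom nb=(1+o(1))\sqrt{\frac2{\pi m}}\;e^{-2(l-a/2)^2/m},$$
which is~\eqref{eq:llt}.

The sizes of the two sets can also be prescribed. Fix $0<\delta<\beta<1$ and let $h(p)=\delta$. Use the second construction on a $\frac{\beta-\delta}{1-\delta}$ fraction of the coordinates. Use it again on the other coordinates, with the roles of the sets exchanged. Then $|B|\ge2^{\beta n}$ and $|A|>2^{(1-\beta+\delta)n}$ for large $n$. The two parts of the inner product are independent. Convolving their estimates~\eqref{eq:llt} gives $\max_kP_x(k)\ge(1-o(1))\sqrt{2/(\pi m)}$ for every $x\in A$.

\section{Smoothness}

From now on, $a_j$ and $b_j$ refer to $X$ uniform in $A$ and $Y$ uniform in $B$. Define
$$\xi_j=X_j-\E[X_j\mid X_{>j}],\qquad\zeta_j=Y_j-\E[Y_j\mid Y_{<j}],$$
$$U_j=\tfrac14v(a_j)v(b_j),\qquad W=\sum_jU_j,\qquad M=\ip XY-\sum_j\xi_j\zeta_j.$$
We show that $W$ is rarely much smaller than $m$, and that $\sum_j\xi_j\zeta_j$ behaves like a fresh Gaussian of variance $4W$.

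\subsection{The Available Variance}

\begin{lemma}\label{lem:W}
For a $p$-large pair and $0<\eps\le\frac12$, we have $\Pr[W\le(1-\eps)m]\le e^{-\eps^2m/112}$.
\end{lemma}

\begin{proof}
Let $0<\lambda<1$. Given $Y_{<j}$, the variable $b_j(Y_j)^{-\lambda}e^{-\lambda R_\lambda(v(b_j))}$ has mean one. Also $\prod_jb_j(Y_j)=1/|B|$. Hence $\E e^{-\lambda\sum_jR_\lambda(v(b_j))}=|B|^{-\lambda}$. The same holds for $X$, revealed in reverse order. By Claim~\ref{clm:ent},
$$\sum_j\big(R_\lambda(v(a_j))+R_\lambda(v(b_j))\big)\le n\ln2+nR_\lambda(4W/n).$$
As $X$ and $Y$ are independent, it follows that $\E e^{-\lambda nR_\lambda(4W/n)}\le e^{-\lambda nR_0(v_0)}$. With $v_1=(1-\eps)v_0$, Markov's inequality gives
$$\Pr[W\le(1-\eps)m]\le\exp\big(\lambda n(R_\lambda(v_1)-R_0(v_0))\big).$$

Put $L=\ln\frac1p$ and $\lambda=\eps/(56L)$. By Claim~\ref{clm:ent},
$$R_0(v_0)-R_0(v_1)\ge\eps v_0R_0'(v_0)\ge\eps Lp(1-p).$$
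Write $v_1=4p_1(1-p_1)$ with $p/4\le p_1\le p$, so that $\ln\frac1{p_1}\le3L$. Using $\ln(1+z)\le z$, and $e^z\le1+z+z^2$ for $0\le z\le1$, we get
$$R_\lambda(v_1)-R_0(v_1)\le\lambda\big(p_1\ln^2p_1+(1-p_1)\ln^2(1-p_1)\big)\le\lambda(9pL^2+4p^2)\le28\lambda L^2p(1-p).$$
The exponent is therefore at most $-m(\lambda\eps L-28\lambda^2L^2)=-\eps^2m/112$.
\end{proof}

\subsection{Replacement by Gaussians}

\begin{lemma}\label{lem:lind}
There is an absolute constant $C$ such that, for all $\theta\in\R$ and $|\chi|\le1$,
$$\E_X\Big|\E_Y\chi(Y)\big(e^{i\theta\ip XY}-e^{i\theta M-2\theta^2W}\big)\Big|\le C|\theta|.$$
\end{lemma}

\begin{proof}
We may assume that $|\theta|$ is below a small absolute constant. For $|\psi|\le1$, define
\begin{align*}
T_j&=\E\big[\chi(Y)e^{i\theta\sum_{l>j}X_lY_l}\,\big|\,X_{>j},Y_{\le j}\big],\\
G_j&=\E\Big[\psi(X)\prod_{l\le j}e^{i\theta(X_lY_l-\xi_l\zeta_l)-2\theta^2U_l}\,\Big|\,X_{>j},Y_{\le j}\Big].
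\end{align*}
For a suitable $\psi$, the left side of the lemma is $|\E G_0T_0-\E G_nT_n|$. We shall prove that
\begin{equation}\label{eq:step}
|\E G_{j-1}T_{j-1}-\E G_jT_j|\le C|\theta|\big(\E|G_{j-1}|^2-\E|G_j|^2+\E|T_j|^2-\E|T_{j-1}|^2\big).
\end{equation}
The right sides telescope and $|G_j|,|T_j|\le1$, so this suffices.

We prove~\eqref{eq:step} conditionally on $X_{>j}$ and $Y_{<j}$. Drop the index from $\xi,\zeta,U$. Let $\mu,\nu$ be the conditional means of $X_j,Y_j$, and let $v,v'$ be their conditional variances. Thus $4U=vv'$ and $X_jY_j=X_j\nu+\mu\zeta+\xi\zeta$. A function on two points is affine, so we can write
$$g:=G_{j-1}e^{i\theta X_j\nu}=g_0+g_1\xi,\qquad f:=T_je^{i\theta\mu\zeta}=f_0+f_1\zeta.$$
From the definitions, $G_j=e^{-2\theta^2U}e^{i\theta\mu\zeta}g_0$ and $T_{j-1}=e^{i\theta X_j\nu}\E_\zeta[fe^{i\theta\xi\zeta}]$. Hence
$$\E G_{j-1}T_{j-1}=\E[gfe^{i\theta\xi\zeta}],\qquad\E G_jT_j=e^{-2\theta^2U}g_0f_0.$$
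The variables $\xi,\zeta$ are independent, centered and bounded by $2$, and $\E\xi^2\zeta^2=4U$. By Taylor expansion,
\begin{gather*}
\E e^{i\theta\xi\zeta}=e^{-2\theta^2U}+O(|\theta|^3U),\qquad\E\xi\zeta e^{i\theta\xi\zeta}=O(|\theta|U),\\
\E\xi e^{i\theta\xi\zeta}=O(\theta^2U),\qquad\E\zeta e^{i\theta\xi\zeta}=O(\theta^2U).
\end{gather*}
So the left side of~\eqref{eq:step} is at most a constant times
\begin{equation}\label{eq:err}
|\theta|\,U\big(\theta^2|g_0|^2+|g_1|^2+\theta^2|f_0|^2+|f_1|^2\big).
\end{equation}

For the right side, first note that
$$\E|G_{j-1}|^2-\E|G_j|^2=v|g_1|^2+(1-e^{-4\theta^2U})|g_0|^2\ge U\big(|g_1|^2+\theta^2|g_0|^2\big).$$
Next, $\E|T_j|^2-\E|T_{j-1}|^2$ is the average over $\xi$ of the variance of $fe^{i\theta\xi\zeta}$ in $\zeta$. The two values of $f$ are $f_2\pm f_1$, where $f_2=f_0-\nu f_1$. So this variance equals $v'|z|^2$, where
$$z=f_1\cos\theta\xi+if_2\sin\theta\xi.$$
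We have $|z-(f_1+if_2\theta\xi)|\le2\theta^2(|f_1|+|f_2\theta\xi|)$ and $\E|f_1+if_2\theta\xi|^2=|f_1|^2+\theta^2v|f_2|^2$. Since $\theta$ is small and $|f_0|\le|f_1|+|f_2|$,
$$\E|T_j|^2-\E|T_{j-1}|^2\ge\tfrac12v'\big(|f_1|^2+\theta^2v|f_2|^2\big)\ge\tfrac12U\big(|f_1|^2+\theta^2|f_0|^2\big).$$
Comparing with~\eqref{eq:err} proves~\eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We may assume that $m$ is large. Let $Z=M+2\sqrt{(W-m)_+}\,N$, where $N$ is an independent standard Gaussian. Fix a residue $b$, let $J$ be the indicator of $\ip XY\equiv b\bmod4$, and put
\begin{align*}
F_x(\theta)&=\E[Je^{i\theta\ip XY}\mid X=x],\\
\widetilde F_x(\theta)&=e^{-2m\theta^2}\E[Je^{i\theta Z}\mid X=x]=\E[Je^{i\theta M-2\theta^2\max\{W,m\}}\mid X=x].
\end{align*}
For $k\equiv b\bmod4$, Fourier inversion gives
$$P_x(k)=\frac2\pi\int_{-\pi/4}^{\pi/4}F_x(\theta)e^{-ik\theta}\,d\theta,\qquad\widetilde P_x(k)=\frac2\pi\int_\R\widetilde F_x(\theta)e^{-ik\theta}\,d\theta.$$
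Applying $\Delta^\ell$ multiplies both integrands by $(e^{-4i\theta}-1)^\ell$, whose modulus is at most $|4\theta|^\ell$.

Lemma~\ref{lem:W} implies that $\E(m-W)_+=O(\sqrt m)$. So, by~\eqref{eq:mod} and Lemma~\ref{lem:lind},
$$\E_X|F_X(\theta)-\widetilde F_X(\theta)|=O(|\theta|+\theta^2\sqrt m).$$
The range $|\theta|\le\ln(m)/\sqrt m$ therefore contributes $O_\ell((\ln m)^{\ell+3}m^{-(\ell+2)/2})$. For the other angles, use $|\widetilde F_x(\theta)|\le e^{-2m\theta^2}$ and, by~\eqref{eq:mod} and Theorem~\ref{thm:tech}, $\E_X|F_X(\theta)|\le e^{-\frac m2\sin^22\theta}$. These angles contribute $O_\ell(e^{-c\ln^2m})$ for an absolute $c>0$. Summing over the four residues proves the main estimate.

The first item follows from the case $\ell=1$, because $|\Delta\widetilde P_x|\le16\|\varphi'\|_\infty=\sqrt{8/(\pi e)}/m$.

The second item is trivial when $|I|>m^{2/3}$. Otherwise, the case $\ell=0$ lets us replace $P$ by $\widetilde P$ at a total cost of $o(1)$. It remains to note that, for every $z$ and $b$,
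$$\sum_{k\in I,\ k\equiv b}4\varphi(k-z)\le\int_{-|I|/2}^{|I|/2}\varphi+O(m^{-1/2}).$$

The pairs of Section~\ref{sec:ex} attain both bounds. For the second item, center $I$ at $k_0$ and use~\eqref{eq:llt}. For the first, average $\Delta P_x$ over a window of length $\eta\sqrt m$ at $k_0+2\sqrt m$, where $|\varphi'(k-k_0)|$ is largest. Then let $m\to\infty$, and finally $\eta\to0$.
\end{proof}

\section{Anti-concentration in General Two-Cubes}

Write each point of the two-cube as $(\frac{u_j+u_j'}2+w_jx_j)_j$, where $w_j=d_j/2$ and $x\in\cube$. We may then view $A$ as a subset of $\cube$. The inner product becomes $\sum_jw_jX_jY_j+\Lambda(Y)$ for a real function $\Lambda$.

We may also assume that the $w_j$ and the values of $\Lambda$ are integers. Indeed, they generate a free abelian group of finite rank, which has a homomorphism to $\Z$ that is injective on any prescribed finite set. So we can keep the weights nonzero, keep distinct weights distinct, and preserve $r_\ell$. Applying a homomorphism cannot decrease the largest point probability.

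For $0<\eps<\frac12$, define
$$D(\theta)=\sum_jU_j\min\{\sin^2(2w_j\theta),\eps^2\}.$$
In~\cite{RY}, the whole exponent is multiplied by a small parameter, and this causes the logarithmic loss. Here the parameter only truncates the terms.

\begin{lemma}\label{lem:Q}
For all $A$ and $B$, we have $Q\le\big(\E_{X,Y}\E_\theta e^{-D(\theta)/2}\big)^{1-2\eps}$.
\end{lemma}

\begin{proof}
We first bound $\kappa$ from below. Write $a=(\cos^2\alpha,\sin^2\alpha)$ with $0\le\alpha\le\pi/2$, and similarly for $\tilde a$. Then $\sqrt{v(a)}=\sin2\alpha$, and Jensen's inequality gives
$$\KL(\tilde a\|a)\ge-2\ln\sum_x\sqrt{a_x\tilde a_x}=-\ln\cos^2(\alpha-\tilde\alpha)\ge\sin^2(\alpha-\tilde\alpha).$$
Since $|\sin2\alpha-\sin2\tilde\alpha|\le2|\sin(\alpha-\tilde\alpha)|$ and variances are at most one,
$$\sqrt{v(a)v(b)}\le\sqrt{v(\tilde a)v(\tilde b)}+2\sqrt{\KL(\tilde a\|a)}+2\sqrt{\KL(\tilde b\|b)}.$$
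For $s>0$, Cauchy--Schwarz now gives $v(a)v(b)\le(\frac8s+\frac8\eps)\kappa(a,b,\theta)$. So, for all $\theta$,
$$\kappa(a,b,\theta)\ge\frac{v(a)v(b)}8\cdot\frac{\eps s}{\eps+s}\ge\frac{v(a)v(b)}8\cdot\frac{\min\{s,\eps^2\}}{1+\eps}.$$

Apply Lemma~\ref{lem:tensor} with $f=1$, $g=e^{i\theta\Lambda}$ and $\theta_j=w_j\theta$. As $q\rho=1/(1-2\eps)\ge1+\eps$, we have $q\rho\sum_j\kappa_j\ge D(\theta)/2$. With Jensen's inequality, this yields
$$\E_X\Big|\E_Ye^{i\theta(\sum_jw_jX_jY_j+\Lambda(Y))}\Big|\le\Big(\E_{X,Y}e^{-D(\theta)/2}\Big)^{1-2\eps}.$$
Average over $\theta$, and use~\eqref{eq:star} and concavity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
We may assume that $m$ is large. Fix $X$ and $Y$ with $W>0$. Each $w_j\theta$ is uniform modulo $2\pi$. By convexity of the exponential, with weights $U_j/W$,
$$\E_\theta e^{-D(\theta)/2}\le\E_\theta e^{-\frac W2\min\{\sin^22\theta,\eps^2\}}\le\Psi(W)+e^{-\eps^2W/2}.$$
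Take $\eps=\ln(m)/\sqrt m$. Lemmas~\ref{lem:W} and~\ref{lem:Q} give
$$Q\le\Big(\Psi((1-\eps)m)+2e^{-\eps^2m/112}\Big)^{1-2\eps}=(1+O(\eps\ln m))\sqrt{\frac2{\pi m}}.$$
This proves the first item.

For the other two items take $\eps=1/\ln m$, and again fix $X,Y$ with $W>0$. Let $|\cdot|$ denote normalized measure on the circle, and put
$$D^*(\theta)=\sum_jU_j\sin^2(2w_j\theta),\qquad\Omega=\{\theta:D^*(\theta)\le W/4\}.$$
The function $D^*$ has mean $W/2$, so $|\Omega|<1$. On $\Omega$ we have $\sum_jU_j\cos(4w_j\theta)\ge W/2$. Markov's inequality for the $2\ell$-th moment gives
\begin{equation}\label{eq:Omega}
|\Omega|\le W^{-2\ell}\sum_{(\sigma,j):\ \sum_i\sigma_iw_{j_i}=0}U_{j_1}\cdots U_{j_{2\ell}}\le r_\ell W^{-2\ell}.
\end{equation}
If the weights are distinct and $\ell=1$, the sum is at most $4\sum_jU_j^2\le W$, so $|\Omega|\le1/W$.

Let $0<\tau\le\eps^4W/16$, let $S_\tau=\{\theta:D(\theta)\le\tau\}$, and let $N=\lfloor\sqrt{W/(4\tau)}\rfloor$. Then $N\ge\frac14\sqrt{W/\tau}\ge\eps^{-2}$. For all angles $\eta_1,\dots,\eta_N$,
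$$\sin^2(\eta_1+\dots+\eta_N)\le N\sum_i\min\{\sin^2\eta_i,\eps^2\}.$$
Indeed, if some $\sin^2\eta_i$ exceeds $\eps^2$, the right side is at least one. Otherwise, use the subadditivity of $|\sin|$ and Cauchy--Schwarz. Hence $D^*\le N^2\tau\le W/4$ on the $N$-fold sumset of $S_\tau$.

Kneser's theorem~\cite{Kne} states that $|S+T|\ge\min\{1,|S|+|T|\}$ for nonempty compact subsets of the circle. Since $|\Omega|<1$, it gives $|S_\tau|\le|\Omega|/N\le4|\Omega|\sqrt{\tau/W}$. Therefore
$$\E_\theta e^{-D(\theta)/2}=\int_0^\infty\tfrac12e^{-\tau/2}|S_\tau|\,d\tau\le\frac{6|\Omega|}{\sqrt W}+e^{-\eps^4W/32}.$$

By Lemma~\ref{lem:W}, we have $W\ge m/2$ except with probability $e^{-m/448}$. As $r_\ell\ge1$, the exponentially small terms are absorbed, and $\E_{X,Y}\E_\theta e^{-D(\theta)/2}=O_\ell(r_\ell m^{-2\ell-1/2})$. For distinct weights the bound is $O(m^{-3/2})$. Raising these bounds to the power $1-2\eps$ in Lemma~\ref{lem:Q} costs a factor of at most $m^{(4\ell+1)\eps}=e^{4\ell+1}$.
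\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Take $A=B$, $w=x$ and $\Lambda=0$. For every $x'\in B$, the sum $\sum_jx_jx_j'Y_j$ is distributed as $\ip xY$. So $Q$ is the probability that we wish to bound. In either order of revealing, exactly $(n+t)/2$ coordinates are conditionally unbiased, and the others are determined. Hence $W\ge t/4$ always. The proof of the first item of Theorem~\ref{thm:cubes} now applies with $m=t/4$, without the need for Lemma~\ref{lem:W}.

For tightness, take $(n-t)/2-1$ disjoint pairs of coordinates. On each pair, let $x=(1,-1)$ and require the two entries of $y$ to be equal. On the other $t+2$ coordinates, let $x_j=1$ and require $\prod_jy_j=1$. This subspace has dimension $(n+t)/2$, and the largest point probability is $(2+o(1))\sqrt{2/(\pi t)}$.
\end{proof}

\section{The lower bound for $\egh$}

\begin{proof}[Proof of Theorem~\ref{thm:egh}]
We may assume that the protocol is deterministic. Suppose that it partitions the inputs into at most $2^c$ rectangles, each with a fixed output. In this proof $X,Y$ are uniform in $\cube$. Put
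$$G(j)=\Pr[\text{the output is $+$ and }\ip XY=4j-k].$$
Then $0\le G\le n^{-1/2}$. By correctness,
\begin{equation}\label{eq:adv}
G(k/2)-G(0)\ge\tfrac13\Pr[\ip XY=k]\ge c_0/\sqrt n
\end{equation}
for an absolute constant $0<c_0\le1$.

Let $m=Kk^2\ln(n/k^2)$ for a large constant $K$. If $m>n/4$, there is nothing to prove. Otherwise, define $p\le\frac12$ by $m=np(1-p)$. The rectangles that are not $p$-large have total measure at most $\eta=2^{c-n+nh(p)}$. Apply~\eqref{eq:mod} and Theorem~\ref{thm:tech}, with $\theta=u/4$, to each of the other rectangles. For $|u|\le\pi$, the transform $\widehat G(u)=\sum_jG(j)e^{iuj}$ then satisfies
$$|\widehat G(u)|\le\eta+e^{-\frac m2\sin^2(u/2)}\le\eta+e^{-mu^2/20}.$$

Suppose that $\eta\le c_0/(20\sqrt n)$. Let $\omega=c_0/(4k)$ and $F(z)=\frac1{2\pi}\int_{-\omega}^\omega\widehat G(u)e^{-iuz}\,du$. If $K$ is large enough, then for every integer $j$,
$$|F(j)-G(j)|\le\eta+\frac{10}{m\omega}e^{-m\omega^2/20}\le\frac{c_0}{10\sqrt n}.$$
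The spectrum of $F$ lies in $[-\omega,\omega]$, so Bernstein's inequality~\cite{Boa} gives $\|F'\|_\infty\le\omega\|F\|_\infty$. Every real number is within $\frac12$ of an integer, so $\|F\|_\infty\le2\sup_{j\in\Z}|F(j)|\le2.2/\sqrt n$. Thus
$$G(k/2)-G(0)\le\frac{c_0}{5\sqrt n}+\frac k2\cdot\omega\cdot\frac{2.2}{\sqrt n}<\frac{c_0}{\sqrt n},$$
contradicting~\eqref{eq:adv}.

We conclude that $c\ge n-nh(p)-O(\log n)$. Both $nh(p)=O(m\log(n/m))$ and $\log n$ are $O(k^2\log^2(n/k^2))$.
\end{proof}

\appendix
\section{Entropy as a Function of Variance}\label{app}

\begin{proof}[Proof of Claim~\ref{clm:ent}]
For the first statement, it is enough by continuity to treat $\lambda>0$ and $u,v>0$. Put $\gamma=1-\lambda$. Since $\{a_+,a_-\}=\{(1\pm\sqrt{1-v})/2\}$,
$$e^{\lambda R_\lambda(v)}=2^\lambda\sum_{k\ge0}\binom\gamma{2k}(1-v)^k.$$
The coefficients with $k\ge1$ are negative. So this function is increasing and concave, and hence so is its logarithm.

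Next, write $a_\pm=e^{\pm z}/(2\cosh z)$ with $z\ge0$. Then $v=\cosh^{-2}z$, and
$$\lambda(\ln2-R_\lambda(v))=\gamma\ln\cosh z-\ln\cosh\gamma z.$$
View this as a function of $\tau=\ln\cosh z=-\frac12\ln v$. It vanishes at $\tau=0$, and its derivative is $\gamma(1-\tanh(\gamma z)/\tanh z)$. The ratio $\tanh(\gamma z)/\tanh z$ increases with $z$, because its logarithmic derivative is $\frac{2\gamma}{\sinh2\gamma z}-\frac2{\sinh2z}>0$. So the function is concave in $\tau$, and therefore subadditive. This says that
$$\ln2-R_\lambda(uv)\le(\ln2-R_\lambda(u))+(\ln2-R_\lambda(v)),$$
as required.

Finally,
$$R_0'(v_0)=\frac{\ln((1-p)/p)}{4(1-2p)},$$
with limiting value $\frac12$ at $p=\frac12$. By concavity, it is always at least $\frac12$. For $p\le\frac12$ we have $-\ln(1-p)\le2p\ln2\le2p\ln\frac1p$. Hence $\ln\frac{1-p}p\ge(1-2p)\ln\frac1p$, which gives $R_0'(v_0)\ge\frac14\ln\frac1p$.
\end{proof}

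\end{document}
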